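\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{A regularity theorem for densest distance-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a finite set of positive numbers and let $d\geq 2$. A measurable set in $\R^d$ that realizes no distance from $D$ is called locally optimal if its measure cannot be increased by a bounded modification with the same property. Such sets are the extremizers in the density problem of Moser and Erd\H{o}s, and they are known to exist by weak compactness. We prove that every one of them agrees almost everywhere with an open set whose boundary has measure zero. For the unit distance in the plane, we prove that the components of this open set are convex and have pairwise disjoint closures. If the components form a locally finite family, then each is bounded by finitely many segments and arcs of circles of diameter one, as in Croft's construction. The main tool is an $L^2$ bound for a Nikodym-type maximal operator over spheres, in which averaging over scales removes the logarithmic loss.
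\end{abstract}

\maketitle

\section{Introduction}

A problem of Moser and Erd\H{o}s asks for the supremum $m_1(\R^d)$ of the upper densities of measurable sets in $\R^d$ with no two points at distance $1$; see the survey \cite{Szekely}. Croft \cite{Croft} showed that $m_1(\R^2)>0.2293$. He intersected a disc of diameter $1$ with a slightly narrower regular hexagon and placed copies of the result along a lattice. Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{ACMVZ} proved that $m_1(\R^2)\leq 0.247$, confirming Erd\H{o}s's conjecture that the value is below $\frac14$. In high dimensions Davies \cite{Davies} recently obtained $m_1(\R^d)\leq(2+o(1))^{-d}$. The corresponding problem inside a ball was studied by Larman and Rogers \cite{LR} and by de Oliveira Filho and Vallentin \cite{OV}.

Much less is known about the sets that solve these problems. Bukh \cite{Bukh} proved that extremal sets exist for any finite set of forbidden distances. DeCorte and Pikhurko \cite{DP} proved existence on spheres, and Castro-Silva \cite{CS} treated forbidden configurations with more points. These proofs produce the extremizer as a weak limit. They leave open whether it has any interior, or whether it could be a Cantor set of positive measure. Structural assumptions do matter here: Keleti, Matolcsi, de Oliveira Filho and Ruzsa \cite{KMOR} obtained the bound $2^{-d}$ for sets made of separated blocks. For the right angle on the sphere, Mudgal \cite{Mudgal} showed that finite unions of convex sets come arbitrarily close to the optimum in $S^2$, and Ibiapina, Gomes, Pio, Belo and Ferreira \cite{IGPBF} have since solved that problem in all dimensions. We know of no earlier regularity theorem for the Euclidean extremizers, and this is the question we settle.

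Fix a nonempty finite set $D\subset(0,\infty)$ and an open set $\Omega\subset\R^d$. For $A\subset\R^d$ put
\[
N(A)=\{y\in\R^d:\ |x-y|\in D\text{ for some }x\in A\}.
\]
A measurable set $A$ is \emph{avoiding} if $A\cap N(A)=\emptyset$. Following Bukh \cite{Bukh}, who considered $\Omega=\R^d$, we call an avoiding set $A\subset\Omega$ \emph{locally optimal in $\Omega$} if
\[
|A'\setminus A|\leq|A\setminus A'|
\]
for every avoiding set $A'\subset\Omega$ such that $A\triangle A'$ is bounded. Here $|\cdot|$ is Lebesgue measure. When $\Omega$ is bounded, these are the avoiding subsets of maximum measure. When $\Omega=\R^d$, they have maximum density. They always exist; see Lemma \ref{lem:exist}. Our main result is the following.

\begin{thm}\label{thm:open}
Let $d\geq2$ and let $A$ be locally optimal in $\Omega$. There is an open avoiding set $U\subset\Omega$ with $|A\triangle U|=0$. Moreover,
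\begin{itemize}
\item[(i)] $U=\inte(\Omega\setminus N(U))$ and $|\Omega\cap\partial U|=0$;
\item[(ii)] every point of $\Omega\cap\partial U$ lies on a sphere that misses $U$, has its radius in $D$ and has its center in $\overline U$.
\end{itemize}
\end{thm}

For the original planar problem we can say considerably more.

\begin{thm}\label{thm:convex}
Let $d=2$ and $D=\{1\}$, and let $\Omega$ be convex. Then every component of the set $U$ in Theorem \ref{thm:open} is convex, and the closures of two distinct components have no common point in $\Omega$.
\end{thm}

Combining these theorems with Lemma \ref{lem:exist} gives the next statement.

\begin{cor}\label{cor}
Let $A\subset\R^2$ be measurable and contain no two points at distance $1$. Suppose that $A$ has maximum measure among such subsets of a given open disc, or that $A$ is periodic with density $m_1(\R^2)$. Then, up to a null set, $A$ is a disjoint union of open convex sets.
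\end{cor}

Our last result shows that, under a finiteness hypothesis, the two kinds of curves used by Croft are the only ones that can occur.

\begin{thm}\label{thm:arcs}
Let $\Omega=\R^2$ and $D=\{1\}$, and suppose that each bounded set meets only finitely many components of $U$. Then the boundary of each component consists of finitely many segments and arcs of circles of diameter $1$. The translate of each segment by its outer unit normal lies in $\partial U$, and so does the arc diametrically opposite to each arc.
\end{thm}

\subsection{Sharpness:}
Theorem \ref{thm:open} fails for $d=1$. For any measurable $F\subset[0,1)$, the set
\[
(F+2\Z)\cup\big(([0,1)\setminus F)+1+2\Z\big)
\]
is periodic, avoids the distance $1$ and has the maximum density $\frac12$. It is therefore locally optimal, although both $F$ and its complement may have positive measure in every subinterval of $[0,1)$.

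Local optimality cannot be replaced by maximum density alone, because removing an arbitrary bounded set does not change the density.

We do not determine $m_1(\R^2)$, and we do not know whether the finiteness hypothesis of Theorem \ref{thm:arcs} always holds. Theorems \ref{thm:open} and \ref{thm:convex} do not use it.

\subsection{Overview of result:}
We try to fill the holes of $A$ near its typical points. The price is the removal of all points of $A$ that lie at a forbidden distance from the filled region. The proof of Theorem \ref{thm:open} has three steps.

\begin{itemize}
\item {\bf Step 1:} By optimality, the holes in a small region have at most the measure of the points that would be removed. Each removed point is the center of a sphere that misses $A$. The smoothing of spherical averages limits the measure of such centers, provided that their spheres spend enough area in the region.

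\item {\bf Step 2:} We show that for most points $x$ of a measurable set, \emph{every} sphere through $x$ with radius in $D$ has a portion at least $r^{1/20}$ within distance $r$ of the set. The trivial bound is of order $r^{d-1}$. This is Lemma \ref{lem:core}, the main new ingredient.

\item {\bf Step 3:} The first two steps give a quadratic recursive inequality for the measure of the holes. Iterating it shows that the holes near most points have measure zero.
\end{itemize}

Lemma \ref{lem:core} is proved in Section \ref{sec:core}, the planar theorems in Sections \ref{sec:convex} and \ref{sec:arcs}, and Lemma \ref{lem:exist} in Section \ref{sec:exist}.

\section{Proof of Theorem \ref{thm:open}}

We write $B_R$ for the open ball of radius $R$ about the origin, $S(x,t)$ for the sphere of radius $t$ about $x$, and $G^{[s]}$ for the open $s$-neighborhood of $G$. The normalized surface measure on $S(0,t)$ is $\sigma_t$. Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{1/2}$. Put $\phi=\chi/\int\chi$ and $\phi_s(x)=s^{-d}\phi(x/s)$. Implicit constants may depend on $d$, $D$ and $\chi$.

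\subsection{Step 1:}
We begin with the basic facts about locally optimal sets. For $\Omega=\R^d$ the existence statement is due to Bukh \cite{Bukh}.

\begin{lem}\label{lem:exist}
Let $d\geq 2$.
\begin{itemize}
\item[(i)] An avoiding subset of $\Omega$ that agrees almost everywhere with a locally optimal set is locally optimal.
\item[(ii)] Every open set $\Omega$ has a locally optimal subset.
\item[(iii)] Locally optimal sets in $\R^d$ have maximum density. Periodic avoiding sets of maximum density are locally optimal.
\end{itemize}
\end{lem}

By (i) we may assume that $A$ is a Borel set. Let $G\subset\Omega$ be open with diameter less than $\min D$. Then $N(G)$ is open and $(A\setminus N(G))\cup G$ is avoiding. Local optimality gives the \emph{exchange inequality}
\begin{equation}\label{eq:exchange}
|G\setminus A|\leq|A\cap N(G)|.
\end{equation}
Since $A$ is avoiding, we also have
\begin{equation}\label{eq:zero}
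\sigma_t*\one_A(y)=0\qquad\text{for all }y\in A,\ t\in D.
\end{equation}

As in the work of Falconer \cite{Falconer} and of Mattila and Sj\"olin \cite{MS} on distance sets, we use the Fourier decay of the sphere. For $d\geq2$ and $t\in D$,
\[
|\widehat{\sigma_t}(\xi)|\,|1-\widehat\phi(s\xi)|\lesssim|\xi|^{-1/2}\min(1,s|\xi|)\leq s^{1/2}.
\]
Hence, for all $s>0$,
\begin{equation}\label{eq:smooth}
\|\sigma_t*(f-\phi_s*f)\|_2^2\lesssim s\|f\|_2^2.
\end{equation}
The following consequence is a weak form of the $L^p$ improving property of spherical means \cite{Strichartz}.

\begin{lem}\label{lem:weak}
If $H$ is a Borel set of finite measure, $t\in D$ and $\lambda>0$, then
\[
|\{y:\ \sigma_t*\one_H(y)\geq\lambda\}|\lesssim\lambda^{-3}|H|^2.
\]
\end{lem}

\begin{proof}
If $|H|=0$, this follows from Fubini's theorem. Otherwise, note that a ball of radius $s$ has $\sigma_t$-measure $O(s^{d-1})$. Thus $\|\sigma_t*\phi_s*\one_H\|_\infty\leq C|H|/s$. Take $s=2C|H|/\lambda$. On the set in question, $\sigma_t*(\one_H-\phi_s*\one_H)\geq\lambda/2$. Now apply \eqref{eq:smooth} and Chebyshev's inequality.
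\end{proof}

\subsection{Step 2:}
For a measurable set $G$ and $r>0$, define the closed set
\[
\core_r(G)=\big\{x:\ \sigma_t*\phi_r*\one_G(y)\geq r^{1/20}\ \text{ for all }t\in D\text{ and all }y\in S(x,t)\big\}.
\]

\begin{lem}\label{lem:core}
Let $F\subset\R^d$ be bounded and measurable, and let $G_n$ be measurable sets with $|F\setminus G_n|\to0$. Then
\[
|F\setminus\core_{2^{-n}}(G_n)|\to0\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{rek}
The difficulty is that the definition of the core involves every sphere through $x$. Nikodym sets for circles exist \cite{CC}, so a planar set of full measure can have length zero on some unit circle through each of its points. The exponent $\frac1{20}$ is chosen for convenience, and the proof works for any positive exponent.
\end{rek}

\subsection{Step 3:}
Let $U$ be the union of all open balls $B\subset\Omega$ with $|B\setminus A|=0$. Then $U$ is open and $|U\setminus A|=0$. We must show that $|A\setminus U|=0$.

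Fix a closed ball contained in $\Omega$, with diameter less than $\min D$, and let $F$ be its intersection with $A$. Countably many such balls cover $\Omega$, so it suffices to prove that $|F\setminus U|=0$.

Put $J=d+3$ and $r=2^{-n}$. Define
\[
F_0=F,\qquad F_{i+1}=F\cap\core_r(F_i)\quad(0\leq i<J).
\]
These sets depend on $n$. Applying Lemma \ref{lem:core} $J$ times gives
\begin{equation}\label{eq:most}
|F\setminus F_J|\to0\qquad\text{as }n\to\infty.
\end{equation}
We will show that $F_J\subset U$ for all large $n$. For $1\leq i\leq J$ set
\[
s_i=(J+2-i)r,\qquad W_i=F_i^{[s_i]},\qquad h_i=|W_i\setminus A|.
\]
For large $n$, each $W_i$ lies in $\Omega$ and has diameter less than $\min D$. Thus \eqref{eq:exchange} applies to it and to its open subsets.

If $y\in N(W_{i+1})$, there are $t\in D$, $x\in F_{i+1}$ and a vector $v$ with $|v|<s_{i+1}$ such that $y-v\in S(x,t)$. By the definition of the core,
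\begin{equation}\label{eq:lower}
\sigma_t*\phi_r*\one_{F_i}(y-v)\geq r^{1/20}.
\end{equation}

\emph{The first bound.} Take $i=0$ and $M=2(J+2)$. If $\phi_r(z-v)\neq0$, then $|z|<Mr/2$. Therefore $\phi_r(z-v)\leq M^d\phi_{Mr}(z)$ for all $z$. By \eqref{eq:lower} and \eqref{eq:zero}, each $y\in A\cap N(W_1)$ satisfies
\[
\sigma_t*(\phi_{Mr}*\one_F-\one_F)(y)\geq M^{-d}r^{1/20}
\]
for some $t\in D$. Chebyshev's inequality, \eqref{eq:smooth} and \eqref{eq:exchange} give $h_1\lesssim r^{9/10}$. So $h_1\leq r^{4/5}$ for large $n$.

\emph{Improving the bound.} Let $1\leq i<J$. Since $s_i=s_{i+1}+r$, we have $\phi_r*\one_{F_i}(z-v)\leq\one_{W_i}(z)$ for all $z$. By \eqref{eq:lower} and \eqref{eq:zero}, each $y\in A\cap N(W_{i+1})$ satisfies
\[
\sigma_t*\one_{W_i\setminus A}(y)=\sigma_t*\one_{W_i}(y)\geq r^{1/20}
\]
for some $t\in D$. Lemma \ref{lem:weak} and \eqref{eq:exchange} give $h_{i+1}\lesssim r^{-3/20}h_i^2$. For large $n$ it follows that
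\[
r^{-1/5}h_{i+1}\leq(r^{-1/5}h_i)^2.
\]
Since $r^{-1/5}h_1\leq r^{3/5}$ and $\frac35\,2^{J-1}\geq3d$, we conclude that
\begin{equation}\label{eq:tiny}
h_J\leq r^{3d+1/5}.
\end{equation}

\emph{Removing the holes.} We finish with an iteration in the style of De Giorgi. For $m\geq0$ let
\[
V_m=F_J^{[r+2^{-m}r]},\qquad v_m=|V_m\setminus A|,
\]
so that $V_0=W_J$. If $y\in A\cap N(V_{m+1})$, then some sphere $S(y,t)$ with $t\in D$ passes through the center of a ball of radius $2^{-m-1}r$ contained in $V_m$. Using \eqref{eq:zero} again,
\[
\sigma_t*\one_{V_m\setminus A}(y)\gtrsim(2^{-m}r)^{d-1}.
\]
Lemma \ref{lem:weak} and \eqref{eq:exchange} now yield
\[
v_{m+1}\leq Cr^{-3d}b^mv_m^2,\qquad b=2^{3d},
\]
with $C$ independent of $m$ and $n$. By \eqref{eq:tiny}, $Cr^{-3d}v_0\leq b^{-1}$ for large $n$. Induction then gives $v_m\leq b^{-m}v_0$. Every $V_m$ contains $F_J^{[r]}$, so $|F_J^{[r]}\setminus A|=0$. Hence $F_J\subset U$, and \eqref{eq:most} gives $|F\setminus U|=0$. This proves $|A\triangle U|=0$.

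\emph{The remaining assertions.} If $x,y\in U$, then $x+v$ and $y+v$ belong to $A$ for almost every small $v$. So $|x-y|\notin D$. Thus $U$ is avoiding, and it is locally optimal by Lemma \ref{lem:exist}(i).

Put $Z=\Omega\setminus N(U)$. The set $N(U)$ is open and misses $U$, so it misses $\overline U$. In particular,
\begin{equation}\label{eq:closure}
\Omega\cap\overline U\subset Z.
\end{equation}
Any measurable subset of $Z$ with diameter less than $\min D$ can be added to $U$ without creating a forbidden distance. Local optimality forces $|Z\setminus U|=0$. This gives $|\Omega\cap\partial U|=0$ and, by the definition of $U$, also $\inte Z=U$. This is (i).

If $x\in\Omega\cap\partial U$, then $x\notin\inte Z$, so $x\in\overline{N(U)}$. Hence $|x-y|=t$ for some $y\in\overline U$ and $t\in D$. Since $y\notin N(U)$, the sphere $S(y,t)$ misses $U$. This is (ii). \qed

\section{Proof of Lemma \ref{lem:core}}\label{sec:core}

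Fix $t\in D$. For $\theta\in S^{d-1}$ and a positive integer $k$, define
\[
T_{\theta,k}f(x)=c_k\int f(x+t\theta+w)\,\chi\big(2^k(t\theta+w)\big)\df\sigma_t(w),
\]
where $c_k$ is chosen so that $T_{\theta,k}1=1$. This is an average of $f$ over the part of the sphere $S(x+t\theta,t)$ within distance $2^{-k}$ of $x$. The constant $c_k$ does not depend on $\theta$, and $c_k\approx2^{k(d-1)}$. For $f\geq0$,
\begin{equation}\label{eq:cap}
T_{\theta,k}f(x)\leq c_k\,\sigma_t*f(x+t\theta).
\end{equation}

Taking the supremum over $\theta$ for a single $k$ gives an operator of Nikodym type; see \cite{Cordoba} for lines and \cite{CDK} for spheres. At resolution $2^{-n}$, the standard $L^2$ bound for one such operator is of order $\sqrt n$. The next lemma shows that a sum of $n$ of them costs only $n$.

\begin{lem}\label{lem:max}
There is $k_0=k_0(d,t)\geq 1$ such that, for every set of integers $I\subset[k_0,n]$ and every $f\in L^2(\R^d)$,
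\[
\Big\|\sup_{\theta\in S^{d-1}}\Big|\sum_{k\in I}T_{\theta,k}(\phi_{2^{-n}}*f)\Big|\Big\|_2\lesssim n\|f\|_2.
\]
\end{lem}

\begin{proof}
Let $m_k(\theta,\xi)$ be the Fourier multiplier of $T_{\theta,k}$. Write $\ell=2^{-k}$ and $\lambda=\ell|\xi|$. We first show that
\begin{equation}\label{eq:mult}
\|m_k(\cdot,\xi)\|_{H^a(S^{d-1})}^2\lesssim(1+\lambda)^{2a-(d-1)},\qquad a\in\{0,d\}.
\end{equation}

We have $m_k(R\theta,R\xi)=m_k(\theta,\xi)$ for $R\in O(d)$. So we may assume that $\xi=\rho e_d$ with $\rho\geq0$. Applying the reflection that exchanges $\theta$ and $e_d$ gives $m_k(\theta,\rho e_d)=m_k(e_d,\rho\theta)$. Near the origin, the sphere $S(te_d,t)$ is parametrized by
\[
u\mapsto(\ell u,\ell^2q_\ell(u)),\qquad q_\ell(u)=\ell^{-2}\big(t-\sqrt{t^2-\ell^2|u|^2}\big).
\]
Writing $\theta=(\theta',\theta_d)$, we obtain
\begin{equation}\label{eq:osc}
m_k(\theta,\rho e_d)=\int_{\R^{d-1}}e^{2\pi i\lambda(\theta'\cdot u+\ell\theta_dq_\ell(u))}\,\psi_\ell(u)\df u,
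\end{equation}
where $\psi_\ell$ is supported in the unit ball. For $\ell\leq t/2$, all derivatives of $\psi_\ell$ and $q_\ell$ are bounded on that ball uniformly in $\ell$, and the Hessian of $q_\ell$ is at least $t^{-1}$ times the identity.

Let $C_0$ be a large constant. If $|\theta'|\geq C_0\ell$, integration by parts in the direction of $\theta'$ bounds \eqref{eq:osc} by $O((1+\lambda|\theta'|)^{-d})$. If $|\theta'|<C_0\ell$ and $k_0$ is large, then $|\theta_d|\geq\frac12$. In this case the phase is $2\pi\lambda\ell$ times a function with bounded derivatives and uniformly definite Hessian. Stationary phase \cite[Chapter VIII]{Stein} bounds \eqref{eq:osc} by $O((1+\lambda\ell)^{-(d-1)/2})$. Therefore
\[
\int_{S^{d-1}}|m_k(\theta,\xi)|^2\df\theta\lesssim(1+\lambda)^{-(d-1)}+\ell^{d-1}(1+\lambda\ell)^{-(d-1)}\lesssim(1+\lambda)^{-(d-1)}.
\]
A derivative of \eqref{eq:osc} in $\theta$ of order at most $a$ is a bounded number of integrals of the same form, with coefficients $O((1+\lambda)^a)$. This proves \eqref{eq:mult}.

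We also need the Sobolev inequality on caps of radius $1/\Lambda$. For $\Lambda\geq1$ and smooth $\Psi$ it gives
\begin{equation}\label{eq:sob}
\sup_{S^{d-1}}|\Psi|^2\lesssim\Lambda^{d-1}\big(\|\Psi\|_{L^2(S^{d-1})}^2+\Lambda^{-2d}\|\Psi\|_{H^d(S^{d-1})}^2\big).
\end{equation}

Let $g=\phi_{2^{-n}}*f$. Let $P_{\leq k}$ and $P_l$ be the sharp frequency projections to $\{|\xi|\leq2^k\}$ and $\{2^{l-1}<|\xi|\leq2^l\}$. We group the terms according to the size of $\lambda$:
\[
\sum_{k\in I}T_{\theta,k}g=\sum_{k\in I}T_{\theta,k}P_{\leq k}g+\sum_{j\geq1}R_{\theta,j}g,\qquad R_{\theta,j}=\sum_{k\in I}T_{\theta,k}P_{k+j}.
\]
This identity holds pointwise, because $\widehat g\in L^1$.

For fixed $j$, the summands of $R_{\theta,j}$ have disjoint frequency supports. At each $\xi$, its multiplier is therefore either zero or a single $m_k(\theta,\xi)$ with $1+\lambda\approx2^j$. Apply \eqref{eq:sob} with $\Lambda=2^j$ to $\theta\mapsto R_{\theta,j}g(x)$, and integrate in $x$. Plancherel's theorem and \eqref{eq:mult} give
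\[
\big\|\sup_\theta|R_{\theta,j}g|\big\|_2\lesssim\big\|\widehat g\,\one_{\{|\xi|>2^{j-1}\}}\big\|_2\lesssim\min(1,2^{n-j})\|f\|_2.
\]
The sum over $j\geq 1$ is $O(n\|f\|_2)$. The same argument with $\Lambda=1$ gives $\|\sup_\theta|T_{\theta,k}P_{\leq k}g|\|_2\lesssim\|f\|_2$, and there are at most $n$ such terms.
\end{proof}

We now prove Lemma \ref{lem:core}. Since $D$ is finite, it suffices to treat one radius $t$. The core increases with the set, so we may assume that $G_n\subset F$. Put $r=2^{-n}$ and $\beta=\frac1{80d}$, and define
\[
I_n=\{k\in\Z:\ \beta n<k\leq2\beta n\},\qquad Q_{\theta,n}f=\frac1{\#I_n}\sum_{k\in I_n}T_{\theta,k}(\phi_r*f).
\]
By Lemma \ref{lem:max}, the operators $Q_n^*f=\sup_\theta|Q_{\theta,n}f|$ are bounded on $L^2$ uniformly for large $n$.

Let $\eta>0$, and choose a real continuous function $g$ of compact support with $\|\one_F-g\|_2<\eta$. By uniform continuity, $Q_{\theta,n}g(x)\to g(x)$ uniformly in $x$ and $\theta$. Consider the set
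\[
X_n=\big\{x\in F:\ g(x)\geq\tfrac34,\ \ Q_n^*(\one_{G_n}-g)(x)\leq\tfrac14\big\}.
\]
For large $n$ we have $\|\one_{G_n}-g\|_2<2\eta$, so Chebyshev's inequality gives $|F\setminus X_n|\lesssim\eta^2$.

Let $n$ be large, $x\in X_n$ and $\theta\in S^{d-1}$. Then $Q_{\theta,n}\one_{G_n}(x)\geq\frac14$, so $T_{\theta,k}(\phi_r*\one_{G_n})(x)\geq\frac14$ for some $k\in I_n$. By \eqref{eq:cap},
\[
\sigma_t*\phi_r*\one_{G_n}(x+t\theta)\geq\frac1{4c_k}\gtrsim2^{-2\beta n(d-1)}\geq r^{1/40}.
\]
For large $n$ the left side is thus at least $r^{1/20}$, and $X_n\subset\core_r(G_n)$. Letting $n\to\infty$ and then $\eta\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

Here $d=2$, $D=\{1\}$ and $\Omega$ is convex. Recall that $Z=\Omega\setminus N(U)$, that $U=\inte Z$, and that $U$ is locally optimal.

\begin{lem}\label{lem:triangle}
Let $T$ be a nondegenerate open triangle with vertices $a,b,c$ and diameter less than $1$. If $[a,b]\cup[b,c]\subset Z$, then $T\subset U$.
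\end{lem}

\begin{proof}
By convexity $T\subset\Omega$. It suffices to show that the open set $H=T\cap N(U)$ is empty. Choose coordinates so that $a$ and $c$ lie on the horizontal axis and $b$ lies below it. Put $e=(0,1)$.

Let $y\in U\cap N(T)$. The circle $S(y,1)$ meets $T$, misses $[a,b]\cup[b,c]$, and is not contained in $\overline T$. So it has an arc in $T$ with two distinct endpoints on $[a,c]$. This arc is the whole part of the circle below the axis, and it contains the lowest point $y-e$. Hence
\[
U\cap N(T)\subset H+e.
\]
On the other hand, the exchange inequality for $U$ gives
\[
|H|\leq|T\setminus U|\leq|U\cap N(T)|.
\]
Thus almost every point of the open set $H+e$ belongs to $U$, and so $\overline H+e\subset\overline U$.

Let $X=T\cap\overline H=T\cap\overline{N(U)}$. If $x\in X$, then $x+e\in\overline U$, and therefore $S(x+e,1)\subset\overline{N(U)}$. It follows that
\begin{equation}\label{eq:step}
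x+\big(s,\,1-\sqrt{1-s^2}\big)\in X
\end{equation}
whenever this point lies in $T$.

Suppose that $x\in X$ and $x+(s,0)\in T$. Apply \eqref{eq:step} $m$ times with $s/m$ in place of $s$. The resulting points stay within $O(1/m)$ of the segment $[x,x+(s,0)]$, so they lie in $T$ for large $m$. Since $X$ is closed in $T$, we get $x+(s,0)\in X$. Thus $X$ contains the whole horizontal chord of $T$ through any of its points.

If $H\neq\emptyset$, we obtain in this way a point $z$ in the relative interior of $[a,b]$ with $z+e\in\overline U$. The circle $S(z+e,1)$ has a horizontal tangent at $z$, so $[a,b]$ has points strictly inside and strictly outside it. The same holds for $S(y,1)$ when $y\in U$ is close enough to $z+e$. Then $[a,b]$ meets $N(U)$, contrary to the hypothesis.
\end{proof}

Let $K$ be a component of $U$. It is connected and avoiding, so any two of its points are at distance less than $1$. We claim that $[a,b]\cup[b,c]\subset K$ implies $[a,c]\subset K$. This is clear for collinear points. Otherwise, extend the two segments slightly past $a$ and $c$ inside $K$, and apply Lemma \ref{lem:triangle} to the larger triangle. Any two points of $K$ are joined by a polygonal path in $K$, and the claim lets us remove its inner vertices one at a time. Hence $K$ is convex.

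Finally, let $K$ and $L$ be components and let $b\in\Omega\cap\overline K\cap\overline L$. Choose $a\in K$ and $c\in L$ close to $b$ so that $a,b,c$ are not collinear. By convexity and \eqref{eq:closure}, $[a,b]\cup[b,c]\subset Z$. By Lemma \ref{lem:triangle} the open triangle lies in $U$. It meets both $K$ and $L$, so $K=L$. \qed

\section{Proof of Theorem \ref{thm:arcs}}\label{sec:arcs}

By Theorem \ref{thm:convex}, the closures of the components form a locally finite family $\mathcal K$ of disjoint convex bodies with union $\overline U$. For $\vt\in\R/2\pi\Z$ put $u_\vt=(\cos\vt,\sin\vt)$. The support function of $K\in\mathcal K$ is $h_K(\vt)=\max_{x\in K}x\cdot u_\vt$. The measure $S_K=h_K''+h_K$ is the image of arc length on $\partial K$ under the outer normal.

We use Aleksandrov's variational lemma \cite[Section 7.5]{Schneider}. For a continuous function $\psi$, the bodies
\[
K[s\psi]=\{x:\ x\cdot u_\vt\leq h_K(\vt)+s\psi(\vt)\text{ for all }\vt\}
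\]
converge to $K$ in the Hausdorff metric as $s\to0$, and
\begin{equation}\label{eq:aleks}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}|K[s\psi]|=\int\psi\df S_K.
\end{equation}

\emph{Contacts.} Let $K,L\in\mathcal K$, possibly equal. By connectedness, either all distances between them are at most $1$, or all are at least $1$. Call the pair \emph{near} or \emph{far} accordingly.

For a near pair, put
\[
g_{KL}(\vt)=1-h_K(\vt)-h_L(\vt+\pi)\geq0,\qquad C_{KL}=\{g_{KL}=0\}.
\]
Then $C_{LK}=C_{KL}+\pi$ and
\begin{equation}\label{eq:ode}
g_{KL}''+g_{KL}=1-S_K-S_L(\cdot+\pi).
\end{equation}
Suppose $\vt\in C_{KL}$, and let $x\in K$ and $y\in L$ be support points in the directions $u_\vt$ and $-u_\vt$. Then $(x-y)\cdot u_\vt=1\geq|x-y|$, so $x-y=u_\vt$. Both support points are therefore unique, and $L$ is determined by $K$ and $\vt$. Consequently, for fixed $K$, the closed sets $C_{KL}$ are pairwise disjoint and contain no atom of $S_K$.

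A far pair at distance exactly $1$ is separated by a strip of width $1$, perpendicular to the unique shortest vector $u_\vt$ from $K$ to $L$. Let $\Theta_K$ be the finite set of the angles $\vt$ that arise in this way.

Let $x\in\partial K$ have a unique outer normal $u_\vt$. By Theorem \ref{thm:open}(ii), a unit circle through $x$ misses $\inte K$ and has its center $y$ in some $L\in\mathcal K$. This circle must be tangent to $\partial K$ at $x$. If $y=x+u_\vt$, the pair is far and $\vt\in\Theta_K$. If $y=x-u_\vt$, the pair is near and $\vt\in C_{KL}$. Almost every boundary point has a unique normal, so
\begin{equation}\label{eq:carry}
S_K\text{ is carried by }\Theta_K\cup\bigcup_LC_{KL}.
\end{equation}
At an interior point of a boundary segment only the first case can occur. This proves the assertion about translates of segments.

\emph{Each $C_{KL}$ has finitely many components.} Otherwise it has infinitely many complementary intervals, and their lengths tend to zero. The sets $C_{KL'}$ with $L'\neq L$, and $C_{LK'}+\pi$ with $K'\neq K$, are at positive distance from $C_{KL}$. So one of the intervals misses all these sets, misses $\Theta_K\cup(\Theta_L+\pi)$, and is short enough that $g_{KL}<1$ on it. By \eqref{eq:ode} and \eqref{eq:carry}, $g_{KL}''=1-g_{KL}>0$ there. This is impossible for a positive function that vanishes at both endpoints.

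\emph{The curvature on $C_{KL}$.} Let $\psi$ be continuous, with support in
\[
O=(\inte C_{KL})\setminus\big(\Theta_K\cup(\Theta_L+\pi)\big).
\]
Replace $K$ by $K[s\psi]$ and $L$ by $L[-s\psi(\cdot+\pi)]$. If $K=L$, replace it by $K[s\psi-s\psi(\cdot+\pi)]$.

For small $|s|$ the bodies remain disjoint, and we check that every pair keeps its type. In the inequality $g_{KL}\geq0$ the two perturbations cancel. The inequalities for the other near pairs are perturbed only on compact sets where they are strict. The separating strips of width $1$ are respected by the choice of $O$. The remaining far pairs involving $K$ or $L$ have distances bounded away from $1$, by local finiteness. Hence the interiors of the new bodies form an avoiding set.

Local optimality, for both signs of $s$, and \eqref{eq:aleks} give $S_K=S_L(\cdot+\pi)$ on $O$. By \eqref{eq:ode} the sum of these measures on $O$ is $\mathrm d\vt$. The set $C_{KL}\setminus O$ is finite and contains no atom, so $S_K=\frac12\,\mathrm d\vt$ on $C_{KL}$. On each interval of $C_{KL}$ we therefore have $h_K(\vt)=\frac12+z\cdot u_\vt$ for some point $z$. The corresponding boundary points of $K$ and $L$ are $z+\frac12u_\vt$ and $z-\frac12u_\vt$. They trace opposite arcs of a circle of diameter $1$.

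By \eqref{eq:carry}, the rest of $S_K$ consists of finitely many atoms, and these correspond to segments. \qed

\section{Proof of Lemma \ref{lem:exist}}\label{sec:exist}

Put $\tau=\max D$. If $A$ and $A'$ are avoiding and $R>0$, then so is
\begin{equation}\label{eq:graft}
(A'\cap B_R)\cup(A\cap A'\cap B_{R+\tau})\cup(A\setminus B_{R+\tau}).
\end{equation}
Indeed, the first two parts lie in $A'$, the last two lie in $A$, and points of the first and last are more than $\tau$ apart.

(i) Let $A$ be locally optimal and let $A_0\subset\Omega$ be avoiding with $|A\triangle A_0|=0$. Suppose an avoiding set $A'\subset\Omega$ equals $A_0$ outside $B_R$. Then \eqref{eq:graft} is a bounded modification of $A$ that agrees almost everywhere with $A'$. Thus $A'$ cannot improve on $A_0$.

(ii) We use the weak compactness argument of \cite{Bukh,DP}. Choose avoiding sets $A_n\subset\Omega\cap B_n$ whose measures are within $1/n$ of the supremum. Along a subsequence, $\one_{A_n}$ converges weak-$*$ to a function $g$ with $0\leq g\leq1$. By \eqref{eq:smooth}, $\sigma_t*\one_{A_n}\to\sigma_t*g$ in $L^2_{\mathrm{loc}}$. Hence $g\cdot(\sigma_t*g)=0$ almost everywhere for each $t\in D$.

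Let $A$ be the set of density points of $\{g>0\}$ in $\Omega$. Suppose $x,y\in A$ and $|x-y|=t\in D$. Then $|A\cap(A-v)|>0$ for all $v$ close to $y-x$, so $\int g\,(\sigma_t*g)>0$. This contradiction shows that $A$ is avoiding.

Let $A'\subset\Omega$ be avoiding and equal to $A$ outside $B_R$. Apply \eqref{eq:graft} to $A_n$ and $A'$. For $n>R+\tau$ the choice of $A_n$ gives
\[
|A'\cap B_R|+|A_n\cap A\cap(B_{R+\tau}\setminus B_R)|\leq|A_n\cap B_{R+\tau}|+\tfrac1n.
\]
Since $g=0$ almost everywhere outside $A$, passing to the limit yields
\[
|A'\cap B_R|\leq\int_{B_R}g\leq|A\cap B_R|.
\]

(iii) Let $m$ be the supremum of the upper densities of avoiding sets. Averaging over translates shows that $B_R$ has avoiding subsets of measure at least $(m-\eta)|B_R|$ for every $\eta>0$. Any such subset can replace $A\cap B_{R+\tau}$. So a locally optimal set satisfies $|A\cap B_{R+\tau}|\geq m|B_R|$ for all $R$, and it has density $m$.

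Conversely, suppose a periodic avoiding set can be improved by a bounded modification. Repeating the modification along a sufficiently sparse sublattice of its periods gives an avoiding set of larger density. \qed

\end{document}
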